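\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fw}{\widetilde{w}}
\newcommand{\Ap}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

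\title{How well does the focused width spot a fake?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An adversary sees a standard normal vector $X$ in $\R^n$, picks a trick $t$ from a set $T$, and reports $X+rt$. Mendelson, Paouris and Vershynin conjectured that the largest undetectable radius $r$ is equivalent to the focused Gaussian width of $T$. Huang showed that the two can differ by a factor $\sqrt{\log n}$. We determine the worst case: for every set $T$ they differ by a factor $O(\log n)$, and this order is attained. The main step is a coupling theorem: after division by $C\log n$, every subgaussian vector is a difference of two standard normal vectors, except on an event of probability $1/n$. It follows that $\log n$ is also the sharp order of the dilation needed in Talagrand's convexity problem with two summands.
\end{abstract}

\maketitle

\section{Introduction}

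Mendelson, Paouris and Vershynin \cite{MPV} proposed the following model of fake data. The real data is a vector $X$ with the standard Gaussian law $\gamma=\gamma_n$ on $\R^n$. Having seen $X$, an adversary selects $t$ from a known set $T\subset\R^n$ and reports $X+rt$. A tester who accepts the points of a Borel set $A$ succeeds if
\begin{equation}\label{eq:test}
\gamma(A)\ge 0.9\quad\text{and}\quad \gamma(A-rT)\le 0.1 .
\end{equation}
The {\em detectability radius} $r(T)$ is the supremum of those $r>0$ for which no such $A$ exists.

The radius was computed in \cite{MPV} for highly symmetric sets. For general sets, that paper introduced the {\em focused Gaussian width}
$$
\fw(T)=\inf_S\ \E\sup_{s\in S}\ip{X}{s}.
$$
The infimum is over all {\em admissible} $S\subset\R^n$: those origin-symmetric sets such that every $t\in T$ satisfies $\ip{t}{s}\ge1$ for some $s\in S$. The authors proved that $r(T)\le 20\,\fw(T)$ and conjectured a matching lower bound. That conjecture fails \cite{Huang}, which leaves the underlying question.

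\begin{question}
{\em How accurately does $\fw(T)$ determine $r(T)$ for an arbitrary set $T$?}
\end{question}

\subsection{A geometric viewpoint}
Up to the values of the constants, a fake is detectable when $rT$ misses $A-A$ for some set $A$ of large measure. On the other hand, $r\gtrsim\fw(T)$ when $rT$ misses a symmetric {\em convex} set of large measure. So we are asking how much $A-A$ must be dilated before it contains a large convex set. This is the case of two summands in Talagrand's convexity problem \cite{Tal}.

\subsection{Related work}
Talagrand showed that with two summands no constant dilation suffices \cite[Proposition~2.6]{Tal}. Song \cite{Song} related the convexity problem to sums of dependent Gaussian vectors. Hua, Song and Tudose \cite{HST} then proved that a small constant multiple of any subgaussian vector is a sum of {\em three} standard normal vectors, which solves the problem with three summands. An adversary has only two Gaussian vectors to work with, the real one and the fake one, and arithmetic obstructions appear. Building on Smirnov's periodic test for the cube \cite{Smirnov}, Huang \cite{Huang} proved that $\fw(T)/r(T)\gtrsim\sqrt{\log n}$ for $T=\{-1,1\}^n$. In the other direction, using a nearly shortest vector of $T$ as the trick gives the elementary bound $\fw(T)/r(T)\lesssim\sqrt n$.

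\subsection{Main results}
Throughout, $n\ge2$, and $c,C,C_0,\ldots$ are positive absolute constants.

\begin{theorem}[Detectability radius of an arbitrary set]\label{thm:main}
For every nonempty set $T\subset\R^n$,
$$
\frac{c}{\log n}\,\fw(T)\le r(T)\le 20\,\fw(T).
$$
For every large $n$ there is a finite origin-symmetric set $T\subset\R^n\setminus\{0\}$ with $r(T)\le C\,\fw(T)/\log n$.
\end{theorem}

The new statements are the lower bound and its sharpness. The lower bound comes from a coupling. We call a random vector $Z$ {\em $\sigma$-subgaussian} if $\E e^{\ip{\theta}{Z}}\le e^{\sigma^2\abs{\theta}^2/2}$ for all $\theta$, where $\abs{\cdot}$ is the Euclidean norm. Such a vector is centered.

\begin{theorem}[Every subgaussian vector can be hidden]\label{thm:coupling}
Let $Z$ be a $1$-subgaussian vector in $\R^n$, let $0<\eps\le1/2$, and let $0\le r\le c/\log(n/\eps)$. Then $Z$ can be coupled with a standard normal vector $X$ so that the law of $X+rZ$ is within $\eps$ of $\gamma$ in total variation.
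\end{theorem}

Recall that a set $A$ is {\em balanced} if $\lambda A\subset A$ whenever $\abs{\lambda}\le1$. In that case $A-A=A+A$.

\begin{corollary}[Convexity from two summands]\label{cor:convex}
If $A\subset\R^n$ is a Borel set with $\gamma(A)\ge2/3$, then $C\log n\cdot(A-A)$ contains an origin-symmetric convex set of Gaussian measure at least $1/2$. The order $\log n$ is optimal, even for balanced sets $A$.
\end{corollary}

\subsection{Example: the adversary adds a centered sparse vector}\label{s:example}
We prove the two sharpness claims right away. Let $n$ be large, $k=\lceil n^{3/4}\rceil$, $p=k/n$, and
$$
T=\bigl\{\pm(\mathbf 1_I-p\mathbf 1):\ I\subset\{1,\ldots,n\},\ \abs{I}=k\bigr\}.
$$

Let $I$ index the $k$ largest coordinates of $X$. The sum of the coordinates is independent of $I$, so by symmetry $\E[X\mid I]=b(\mathbf 1_I-p\mathbf 1)$ for a number $b$. Splitting the coordinates into $k$ groups gives $b\ge\E\max_{j\le n/k}X_j\ge c\sqrt{\log n}$. By Jensen's inequality, $\E\sup_{s\in S}\ip Xs\ge b$ for every admissible $S$. Thus $\fw(T)\ge c\sqrt{\log n}$.

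Now fix any $r\ge4\pi/\sqrt{\log n}$. As in \cite{Smirnov,Huang} we use a periodic statistic, but the trick will rotate it slightly instead of changing its sign. Put
$$
F(x)=\frac1n\sum_{j=1}^n e^{2\pi i x_j/r},\qquad
A=\bigl\{x:\ F(\lambda x)\ne0,\ \abs{\arg F(\lambda x)}<\pi p\ \text{ for all }\abs\lambda\le1\bigr\}.
$$
The set $A$ is open and balanced. For $t\in T$ we have $F(x+rt)=e^{\mp2\pi ip}F(x)$, so $A-rT$ is disjoint from $A$. Next, $\E F(\lambda X)=e^{-2\pi^2\lambda^2/r^2}\ge n^{-1/8}$ for $\abs\lambda\le1$. Integrating the standard deviation of $\partial_\lambda F(\lambda X)$ over $[0,1]$ gives
$$
\E\sup_{\abs\lambda\le1}\abs{F(\lambda X)-\E F(\lambda X)}\le\frac{2\pi}{r\sqrt n}=o\bigl(n^{-1/8}\sin\pi p\bigr).
$$
Hence $\gamma(A)=1-o(1)$ uniformly in $r$, and \eqref{eq:test} holds. Therefore $r(T)\le4\pi/\sqrt{\log n}\le C\fw(T)/\log n$.

For Corollary~\ref{cor:convex}, recall a standard consequence of Gaussian concentration:
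\begin{equation}\label{eq:gauge}
\E\sup_{s\in K^\circ}\ip Xs\le C_1\quad\text{if $K=-K$ is convex and }\gamma(K)\ge1/2 .
\end{equation}
Take $r=4\pi/\sqrt{\log n}$. If such a set $K$ lies in $L(A-A)$, then it misses $LrT$, so $LrK^\circ$ is admissible. Thus $\fw(T)\le C_1Lr$, which forces $L\ge c\log n$.

\subsection{How does the adversary hide?}\label{s:plan}
The proof of Theorem~\ref{thm:coupling} is guided by a formal computation. Let $\Lambda(z)=\log\E e^{\ip zZ}$. Suppose that, given $Z$, the vector $X$ has logarithmic Laplace transform
\begin{equation}\label{eq:ansatz}
\abs z^2/2+\ip{Z}{u(z)}-\Lambda(u(z)).
\end{equation}
Averaging over $Z$ shows that $X$ is standard normal, whatever the map $u$ is. The same holds for $X+Z$ provided that
\begin{equation}\label{eq:level}
\Lambda(u(z)+z)=\Lambda(u(z)).
\end{equation}

For a general subgaussian vector, the Taylor coefficients of $\Lambda$ are too large for this plan. In Section~\ref{s:stable} we use von Neumann entropy to split $Z$ into $O(\log n)$ martingale steps with well-behaved cumulants. In Section~\ref{s:morse} we solve \eqref{eq:level} for each step, with bounds that depend neither on the dimension nor on the condition number of the covariance. In Section~\ref{s:realize} we build probability measures that realize expressions like \eqref{eq:ansatz} up to a negligible error. Section~\ref{s:proof} combines the three parts. The first and the third each cost a factor $\sqrt{\log n}$.

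\section{Tensors and power series}

Let $A$ be a real or complex tensor of order at least $2$, with indices ranging from $1$ to $n$. For a nonempty proper subset $I$ of its index positions, the {\em flattening} $A_I$ is the matrix whose columns are indexed by the positions in $I$ and whose rows are indexed by the others. We write $\norm A=\max_I\norm{A_I}$ for the largest operator norm of a flattening, and $\abs A$ for the Euclidean norm. Taking $I$ to be a singleton shows that $\abs A\le\sqrt n\norm A$. Symmetrizing over some of the indices does not increase $\norm A$.

\begin{lemma}[Contraction]\label{lem:contract}
Let $A*B$ be a contraction of $A$ with $B$ over one or more pairs of indices, in which each tensor keeps a free index. Then $\norm{A*B}\le\norm A\norm B$.
\end{lemma}

\begin{proof}
Fix $I$. After exchanging $A$ and $B$ if necessary, $B$ has a free index in $I$ and $A$ has one outside $I$. Let $I''$ consist of the free indices of $B$ in $I$. Let $I'$ consist of the free indices of $A$ in $I$ together with its contracted indices. Then
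\begin{equation}\label{eq:factor}
(A*B)_I=(A_{I'}\otimes\Id)(\Id\otimes B_{I''}),
\end{equation}
and the bound follows.
\end{proof}

Consider a power series $F(z)=\sum_kF_kz^{\otimes k}$ with scalar, vector or matrix values. The coefficient $F_k$ is a tensor of order $k$, $k+1$ or $k+2$, taken symmetric in the $k$ indices paired with $z$. We call $F$ {\em tame} if its coefficients of order less than $2$ vanish and the others satisfy $\norm{F_k}\le C^{k+1}$.

The following operations preserve tameness, with a new absolute constant:
\begin{itemize}
\item gradients and Hessians of scalar series, matrix products, and composition;
\item solving $u=Lz+F(u)$ for $u$, where $L$ is a bounded matrix and $F=O(z^2)$, and in particular inverting a series $z+O(z^2)$;
\item taking the square root of a matrix series $\Id+O(z)$ by the binomial formula.
\end{itemize}
This is Cauchy's method of majorants. By Lemma~\ref{lem:contract}, the norms of the new coefficients are bounded by the coefficients obtained from the one-variable series $\sum_k\norm{F_k}x^k$ by the same operation, with all signs made positive. The resulting one-variable series converges near zero.

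\section{Can we split a trick into simple steps?}\label{s:stable}

Choose unit vectors $\psi_x$, $x\in\R^n$, in a real Hilbert space so that $\ip{\psi_x}{\psi_y}=e^{-\abs{x-y}^2/2}$. They are linearly independent. We will use two realizations:
\begin{equation}\label{eq:psi}
\psi_x=\Bigl(e^{-\abs x^2/2}\frac{x^{\alpha}}{\sqrt{\alpha!}}\Bigr)_{\alpha\in\mathbb Z_+^n}\in\ell^2,
\qquad
\psi_x=\bigl(\text{density of }N(x,\tfrac14\Id)\bigr)^{1/2}\in L^2(\R^n).
\end{equation}
For a finitely supported probability measure $\mu$, let $\Gamma_\mu=\sum_x\mu(x)\,\psi_x\otimes\psi_x$. Its von Neumann entropy $\mathcal S(\mu)=-\tr\Gamma_\mu\log\Gamma_\mu$ is nonnegative and concave in $\mu$. Let $H(\mu)$ be the Shannon entropy and $V(\mu)$ the trace of the covariance. Set
$$
\mathcal F(\mu)=4\mathcal S(\mu)+V(\mu)-H(\mu).
$$
This functional is invariant under translations of $\mu$.

\begin{definition}[Stable measure]
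A finitely supported probability measure $\mu$ is {\em stable} if $\mathcal F(\mu)\le\sum_ip_i\mathcal F(\mu_i)$ whenever $\mu=\sum_ip_i\mu_i$ is a finite mixture of probability measures.
\end{definition}

Decompositions of small entropy are a familiar tool \cite{Eldan}, and so is the link between convex envelopes and data processing inequalities \cite{AGKN}. We use $\mathcal S$ because it controls the cumulants {\em relative to the covariance}.

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $\tau=(104\log n)^{-1/2}$ and $L=\lceil9\log n\rceil$. On a suitable probability space, any $\tau$-subgaussian vector $Z$ can be written as
$$
Z=\Delta_1+\cdots+\Delta_L+Z',\qquad \E\abs{Z'}^2\le 8n^{-5}.
$$
Here $(\Delta_l)$ is adapted to a filtration of finite $\sigma$-algebras, and the law of each $\Delta_l$ given the past is centered and stable.
\end{lemma}

\begin{proof}
Let $Z_0$ be a conditional expectation of $Z$ with finitely many values and $\E\abs{Z-Z_0}^2\le n^{-5}$. By Jensen's inequality it is $\tau$-subgaussian. Let $\mu$ be its law and $d=\E\abs{Z_0}^2\le n$.

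The entropy $\mathcal S(\mu)$ is at most the Shannon entropy of the diagonal of $\Gamma_\mu$ in any orthonormal basis. In the first realization \eqref{eq:psi}, the diagonal is a law on $\mathbb Z_+^n$ under which $\sum_i\alpha_i$ has mean $d$. Comparing it with a product of geometric laws of ratio $n^{-6}$, we get
$$
\mathcal S(\mu)\le6d\log n-n\log(1-n^{-6})\le 6d\log n+2n^{-5}.
$$

Choose a finite mixture $\mu=\sum_ip_i\mu_i$ that minimizes $\sum_ip_i\mathcal F(\mu_i)$. It exists by compactness and Carath\'eodory's theorem, and by minimality all its components are stable. Writing $D$ for relative entropy, we have
$$
\sum_ip_iD(\mu_i\|\mu)=H(\mu)-\sum_ip_iH(\mu_i)\le4\mathcal S(\mu)+d\le26d\log n+8n^{-5}.
$$
By the Gibbs variational principle and subgaussianity, the mean of $\mu_i$ has squared norm at most $2\tau^2D(\mu_i\|\mu)$. Let $i_1$ be the label of the component from which $Z_0$ is drawn, and let $Z_1=\E[Z_0\mid i_1]$. Then $Z_1$ is $\tau$-subgaussian and $\E\abs{Z_1}^2\le d/2+n^{-5}$.

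Repeat this, drawing the label $i_l$ from its conditional law given $Z_{l-1}$ with fresh randomness. We obtain $\E\abs{Z_L}^2\le n2^{-L}+2n^{-5}\le3n^{-5}$. Given $i_l,\ldots,i_L$, the vector $Z_{l-1}-Z_l$ is centered and stable. List these differences in reverse order, and put $Z'=Z-Z_0+Z_L$.
\end{proof}

For a random vector $Y$ with $\Lambda(z)=\log\E e^{\ip zY}$, the {\em Appell polynomials} $\Ap_k(x)$ are the symmetric tensors defined by
$$
e^{\ip zx-\Lambda(z)}=\sum_{k\ge0}\ip{\Ap_k(x)}{z^{\otimes k}}.
$$
We have $\Ap_0=1$ and $\E\Ap_k(Y)=0$ for $k\ge1$. If $B$ is symmetric and $B\Ap_k$ denotes contraction over $k$ indices, then $\nabla(B\Ap_k)=B\Ap_{k-1}$.

\begin{lemma}[Properties of stable measures]\label{lem:stable}
Let $\Delta$ have a centered stable law, with covariance $\Sigma$ and with $\Lambda(z)=\log\E e^{\ip z\Delta}=\sum_{k\ge2}\Lambda_kz^{\otimes k}$.
\begin{enumerate}[\rm(i)]
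\item $\Lambda(z)\le\abs z^2/4$ for all $z$. In particular $\norm\Sigma\le1/2$.
\item If $G$ is an independent standard normal vector, then $Y=\Delta+G/2$ satisfies the Poincar\'e inequality $\Var f(Y)\le\E\abs{\nabla f(Y)}^2$.
\item Let $a,b\ge1$, and flatten $\Lambda_{a+b}$ with $a$ row indices and $b$ column indices. For all symmetric matrices $J,J'$ of norm at most $1$,
$$
\norm[\big]{J^{\otimes a}\Lambda_{a+b}J'^{\otimes b}}\le\norm{\Sigma^{1/2}J}\,\norm{\Sigma^{1/2}J'}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $\Delta$. We work on the span $\mathcal H$ of the vectors $\psi_x$ with $\mu(x)>0$. There $\Gamma_\mu$ is invertible, so $\mathcal F$ is smooth near $\mu$ among measures with the same support.

(i) Let $\nu\ll\mu$. Apply stability to $\mu=t\nu+(1-t)\mu_t$ and let $t\to0$. This gives $\mathcal F(\nu)\ge\mathcal F(\mu)+\mathcal F'(\mu)(\nu-\mu)$. Since $\mathcal S$ is concave, it follows that $D(\nu\|\mu)\ge\abs{\int x\,d\nu}^2$. The Gibbs variational principle yields (i).

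For the other two parts, we claim that if $O$ is an operator on $\mathcal H$ and $\varphi(x)=\ip{\psi_x}{O\psi_x}$ satisfies $\E\varphi(\Delta)=0$, then
\begin{equation}\label{eq:operator}
\E\varphi(\Delta)^2\le\tfrac18\E\bigl(\abs{O\psi_\Delta}^2+\abs{O^*\psi_\Delta}^2\bigr).
\end{equation}
By stability, the second derivative of $\mathcal F((1+t\varphi)\mu)$ at $t=0$ is nonnegative. Let $\dot\Gamma=\E\varphi(\Delta)\psi_\Delta\otimes\psi_\Delta$, and use an eigenbasis of $\Gamma_\mu$ with eigenvalues $\lambda_i$. Since $V$ is concave, the usual formula for the second derivative of a trace function gives
$$
\E\varphi^2\ge4\sum_{i,j}\dot\Gamma_{ij}^2\,\frac{\log\lambda_i-\log\lambda_j}{\lambda_i-\lambda_j}\ge8\sum_{i,j}\frac{\dot\Gamma_{ij}^2}{\lambda_i+\lambda_j}.
$$
The first quotient means $1/\lambda_i$ if $\lambda_i=\lambda_j$, and the last step compares the logarithmic and arithmetic means. By Cauchy--Schwarz,
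$$
(\E\varphi^2)^2=(\tr\dot\Gamma O)^2\le\tfrac18\E\varphi^2\sum_{i,j}(\lambda_i+\lambda_j)O_{ij}^2 ,
$$
which is \eqref{eq:operator}.

(ii) Assume $\E f(Y)=0$. In the second realization \eqref{eq:psi}, let $O$ be multiplication by $f$ followed by projection onto $\mathcal H$. Then \eqref{eq:operator} gives $\Var\E[f(Y)\mid\Delta]\le\frac14\Var f(Y)$. The Gaussian Poincar\'e inequality gives $\E\Var(f(Y)\mid\Delta)\le\frac14\E\abs{\nabla f(Y)}^2$. Add the two bounds.

(iii) We first show by induction on $k\ge1$ that every symmetric tensor $B$ of order $k$ satisfies
\begin{equation}\label{eq:appell}
\E(B\Ap_k(\Delta))^2\le\abs{\Sigma^{1/2}B}^2,
\end{equation}
where $\Sigma^{1/2}$ acts on one index only. For $k=1$ this is an equality. For $k\ge2$, consider the polynomial
$$
P(x,y)=\frac1{k!}\ip{B}{\nabla_\alpha\otimes\nabla_\beta^{k-1}}\,e^{\ip\alpha x+\ip\beta y-\Lambda(\alpha+\beta)}\Big|_{\alpha=\beta=0}.
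$$
It has degree at most $1$ in $x$ and at most $k-1$ in $y$. On the diagonal $x=y$,
$$
P=B\Ap_k,\qquad\nabla_xP=\tfrac1kB\Ap_{k-1},\qquad\nabla_y^jP=\tfrac{k-j}kB\Ap_{k-j}\quad(1\le j<k).
$$
Define $O$ on $\mathcal H$ by $\ip{\psi_x}{O\psi_y}=P(x,y)\ip{\psi_x}{\psi_y}$. Then
$$
\abs{O\psi_y}^2\le\sum_{j\ge0}\frac{\abs{\nabla_x^jP(y,y)}^2}{j!}.
$$
Indeed, translate so that $y=0$ and use the first realization \eqref{eq:psi}. By Taylor's formula, $O\psi_0$ is the projection onto $\mathcal H$ of the sequence $(\partial_x^\alpha P(0,0)/\sqrt{\alpha!})_\alpha$. The same bound holds for $O^*$ with $\nabla_y$ in place of $\nabla_x$.

Let $v$ and $v'$ be the left and right sides of \eqref{eq:appell}. The induction hypothesis, summed over slices of $B$, gives $\E\abs{B\Ap_{k-j}(\Delta)}^2\le v'$ for $1\le j<k$. So \eqref{eq:operator} yields $v\le\frac18(2v+ev')$. This proves \eqref{eq:appell}.

Put $M_{a,b}=\E\Ap_a(\Delta)\otimes\Ap_b(\Delta)$, viewed as a matrix. By \eqref{eq:appell} and Cauchy--Schwarz,
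$$
\norm{J^{\otimes a}M_{a,b}J'^{\otimes b}}\le\norm{\Sigma^{1/2}J}\norm{\Sigma^{1/2}J'}\le1 .
$$
Take logarithms in the identity
$$
e^{\Lambda(z+z')-\Lambda(z)-\Lambda(z')}=1+\sum_{a,b\ge1}\ip{z^{\otimes a}}{M_{a,b}\,z'^{\otimes b}}.
$$
This expresses $\binom{a+b}a\Lambda_{a+b}$ as a combination of the matrices $M_{a_1,b_1}\otimes\cdots\otimes M_{a_l,b_l}$ with $\sum a_i=a$ and $\sum b_i=b$, symmetrized in rows and in columns. The coefficients are $\pm1/l$, and the number of terms is $\sum_l\binom{a-1}{l-1}\binom{b-1}{l-1}\le\binom{a+b}a$. This gives (iii).
\end{proof}

\section{Which cumulants should the data have?}\label{s:morse}

We now solve \eqref{eq:level}. If $\Delta$ is symmetric, $u(z)=-z/2$ works. In general we make $\Lambda$ quadratic by a change of variables, as in the Morse lemma. The covariance may be almost singular, so we treat its dyadic eigenspaces separately.

\begin{proposition}[Level equation]\label{prop:morse}
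If $\Lambda$ is as in Lemma~\ref{lem:stable}, there is a tame vector series $u$ with $\Lambda(u(z)+z)=\Lambda(u(z))$.
\end{proposition}

\begin{proof}
The function $\Lambda$ depends only on the projection of $z$ onto the range of $\Sigma$. So we may assume that $\Sigma$ is invertible and diagonal. It suffices to find a tame series $W(z)=z+O(z^2)$ such that
\begin{equation}\label{eq:morse}
\Lambda=\tfrac12\ip{\Sigma W}{W}.
\end{equation}
Indeed, put $h(\zeta)=W^{-1}(\zeta)-W^{-1}(-\zeta)=2\zeta+O(\zeta^2)$ and $u(z)=W^{-1}(-h^{-1}(z))$. Then $u$ is tame and $W(u(z)+z)=-W(u(z))$.

For $j\ge0$, let $E_j$ be the sum of the eigenspaces of $\Sigma$ with eigenvalues in $(2^{-j-1},2^{-j}]$. Let $P_j$ be the projection onto $\bigoplus_{i\ge j}E_i$. Let $\Lambda^j$ be the critical value of $\Lambda$ near the origin with respect to the variables in $\bigoplus_{i<j}E_i$. It is a power series in $P_jz$. We have $\Lambda^0=\Lambda$, and $\Lambda^j=0$ for large $j$.

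\smallskip
{\em Step 1: a norm for one scale.} Fix $j$, and put $s=2^{-j}$ and $J=\min(\Id,(s\Sigma^{-1})^{1/2})$. Write
$$
F(z)=s^{-1}\Lambda(Jz)=\tfrac12\ip{Dz}z+F_+(z),\qquad D=\min(\Id,\Sigma/s),\quad F_+=O(z^3).
$$
For tensors of order at least $3$, define
$$
\norm A_*=\max\Bigl(\norm A,\ \max_I\,\sup_{l\ge j}\,2^{(l-j)/2}\norm{A_IP_l^{\otimes I}}\Bigr).
$$
For diagonal matrices, let $\norm\cdot_*$ be the operator norm. Lemma~\ref{lem:stable}(iii), with $J'=J$ and with $J'=P_l$, shows that every coefficient of $F$ has $\norm\cdot_*$-norm at most $1$.

Contraction over one pair of indices is submultiplicative for $\norm\cdot_*$. For two tensors of order at least $3$ this follows from \eqref{eq:factor}, since $P_l^{\otimes I''}$ acts directly on $B_{I''}$. For diagonal matrices it holds because they commute with $P_l$. Hence the method of majorants applies to $\norm\cdot_*$, as long as all coefficients of order $2$ are diagonal. This will be the case in the next step.

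\smallskip
{\em Step 2: completing the square.} For $i\in\{j,j+1\}$, let $\pi_i(z)$ solve
$$
\pi_i=P_iz-D^{-1}(\Id-P_i)\nabla F_+(\pi_i).
$$
Here $\norm{D^{-1}(\Id-P_i)}\le2$. The point $\pi_i$ is critical for $F$ in the variables of $\bigoplus_{l<i}E_l$, and $JP_i=P_i$. Thus $F\circ\pi_i=\Lambda^i/s$.

Write $P_jz=(y,v)$ with $y\in E_j$ and $v=P_{j+1}z$. Put $g(y,v)=F(\pi_j(z))$, and let $y_*(v)=O(v^2)$ be the $E_j$-component of $\pi_{j+1}(z)$. Then $\nabla_yg(y_*,v)=0$ and $g(y_*,v)=\Lambda^{j+1}/s$. Taylor's formula gives
$$
\Lambda^j-\Lambda^{j+1}=\frac s2\ip{Q(y-y_*)}{y-y_*},\qquad Q=2\int_0^1(1-t)\nabla_y^2g\bigl(y_*+t(y-y_*),v\bigr)\,dt .
$$
On $E_j$ we have $Q=D+O(z)$ and $\frac12\Id\preceq D\preceq\Id$. Define the $E_j$-valued series
$$
W^j=D^{-1/2}\bigl(D^{-1/2}QD^{-1/2}\bigr)^{1/2}D^{1/2}(y-y_*).
$$
It depends only on $P_jz$, its linear part is $y$, and $\Lambda^j-\Lambda^{j+1}=\frac12\ip{\Sigma W^j}{W^j}$. We built it from $F$ by a fixed number of the operations that preserve tameness. So $\norm{W^j_k}_*\le C^{k+1}$ for $k\ge2$, with $C$ independent of $j$.

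\smallskip
{\em Step 3: summing the scales.} The series $W=\sum_jW^j=z+O(z^2)$ satisfies \eqref{eq:morse}. Fix $k\ge2$ and a flattening $I$ of $W_k$. After transposing, we may assume that the output index is a row index. The projections $\Pi_l=P_l^{\otimes I}-P_{l+1}^{\otimes I}$ are mutually orthogonal and sum to the identity. The matrices $(W_k^j)_I$ have mutually orthogonal ranges. The block $(W^j_k)_I\Pi_l$ vanishes for $l<j$, and has norm at most $C^{k+1}2^{-(l-j)/2}$ for $l\ge j$. Schur's test gives $\norm{(W_k)_I}\le4C^{k+1}$. So $W$ is tame.
\end{proof}

\section{Can we prescribe the cumulants?}\label{s:realize}

From here until the end of the proof of Theorem~\ref{thm:coupling}, $n$ exceeds a large absolute constant. Set
$$
m=\lceil100\log n\rceil,\qquad R=4e^5\sqrt m .
$$
For a scalar series $\chi$ with no constant term, put
$$
\norm\chi_R=\sum_{k\ge2}\norm{\chi_k}R^k,\qquad \chi(\partial)f=\sum_{k\le m}\chi_k\nabla^kf .
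$$
Note that $\norm\chi_R$ ignores the linear term and that $\chi(\partial)$ is truncated at degree $m$. We use $\chi(\partial)$ for tensor-valued series as well. We write $\norm\cdot_1$ for the total variation norm of a signed measure, and $\gamma^{*k}$ for the law $N(0,k\Id)$. A {\em test function} is a function $f=\varphi*\gamma$ with $\abs\varphi\le1$. By Bessel's inequality for Hermite polynomials, it satisfies $\abs{\nabla^kf}\le\sqrt{k!}$.

A measure with Laplace transform $e^{\abs z^2/2+s\chi(z)}$ would evolve in $s$ by the operator $\chi(\partial)$. We imitate this evolution by polynomial images of a Gaussian vector, in the spirit of the Cornish--Fisher expansion. The estimate uses a shrinking radius, as in the abstract Cauchy--Kovalevskaya theorem \cite{Nishida}.

\begin{lemma}[Flow]\label{lem:flow}
For $\norm\chi_R\le m$ there are polynomial maps $\Psi_\chi$, depending only on $\chi_2,\ldots,\chi_m$, with $\Psi_0=0$ and the following property. If $\xi$ is standard normal and $p_\chi$ is the law of $\xi+\Psi_\chi(\xi)+\chi_1$, then for every test function $f$ and every $s\in[0,1]$,
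\begin{equation}\label{eq:ray}
\abs[\Big]{\frac d{ds}\int f\,dp_{s\chi}-\int\chi(\partial)f\,dp_{s\chi}}\le n^{-99}.
\end{equation}
Moreover, $\chi\mapsto\Psi_\chi$ extends holomorphically to complex $\chi$ with $\norm\chi_R<m$, and $\E\abs{\Psi_\chi(\xi)}^2\le n$.
\end{lemma}

\begin{proof}
{\em Step 1: norms.} Let $H_k(\xi)$ be the Hermite tensors, so that $e^{\ip z\xi-\abs z^2/2}=\sum_k\ip{H_k}{z^{\otimes k}}/k!$. Fix $\rho\in[e^4\sqrt m,e^5\sqrt m]$. For a tensor-valued polynomial $h=\sum_kh_kH_k$ whose coefficients have order at least $2$, define
$$
N(h)=\sum_k\omega_k\norm{h_k},\qquad N'(h)=\sum_kk\,\omega_k\norm{h_k},\qquad\omega_k=\rho^ke^{-k^2/m}.
$$
For $k\le2m$ we have $\sqrt{k!}\le e^{-k}\omega_k$, and therefore
\begin{equation}\label{eq:L2}
\norm{h_kH_k}_{L^2(\gamma)}\le\sqrt n\,e^{-k}\omega_k\norm{h_k}.
\end{equation}

Let $M$ and $g$ have degree at most $m$, where $M$ is matrix-valued and $g$ has values of order at least $2$. Write $Mg$ for the action of $M$ on the last index of $g$. We claim that
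\begin{equation}\label{eq:product}
N(Mg)\le N(M)N(g),\qquad N'(Mg)\le N'(M)N(g)+N(M)N'(g).
\end{equation}
By the product formula for Hermite polynomials, terms of degrees $a$ and $b$ produce terms of degrees $a+b-2l$. The coefficient of such a term is $l!\binom al\binom bl$ times a symmetrized contraction, to which Lemma~\ref{lem:contract} applies. For $a,b\le m$,
$$
\sum_ll!\binom al\binom bl\frac{\omega_{a+b-2l}}{\omega_a\omega_b}\le e^{-2ab/m}\sum_l\frac1{l!}\Bigl(\frac{e^8ab}{\rho^2}\Bigr)^l\le1 .
$$
This proves \eqref{eq:product}.

\smallskip
{\em Step 2: integration by parts.} Let $\Psi$ be a vector polynomial of degree at most $m$, and let $M=(\partial_j\Psi_i)_{ij}$ satisfy $N(M)\le1/2$. Let $\Pi$ denote truncation to Hermite degrees less than $m$. Given $h$ of degree at most $m$ with values of order at least $2$, let $g$ be the unique solution of the linear equation $g=\Pi(h-Mg)$. By \eqref{eq:product},
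$$
N(g)\le2N(h),\qquad N'(g)\le2N'(h)+4N'(M)N(h).
$$
Put $\mathcal Dh=\sum_j(\xi_j-\partial_j)g^{(j)}$, where $g^{(j)}$ is the slice of $g$ with last index $j$. This turns each term $g_kH_k$ into $g_kH_{k+1}$. Since $\omega_{k+1}\le\rho\,\omega_k$,
\begin{equation}\label{eq:D}
N(\mathcal Dh)\le2\rho N(h),\qquad N'(\mathcal Dh)\le2\rho\bigl[N'(h)+(1+2N'(M))N(h)\bigr].
\end{equation}

Let $X$ be $\xi+\Psi(\xi)$ plus a constant vector. Gaussian integration by parts gives $\E\ip{g+Mg}{\nabla^kf(X)}=\E\ip{\mathcal Dh}{\nabla^{k-1}f(X)}$, where $k$ is the order of the values of $h$. The difference $h-g-Mg=(\Id-\Pi)(h-Mg)$ has only Hermite degrees between $m$ and $2m$. So \eqref{eq:L2} gives
\begin{equation}\label{eq:ibp}
\abs[\big]{\E\ip h{\nabla^kf(X)}-\E\ip{\mathcal Dh}{\nabla^{k-1}f(X)}}\le2\sqrt n\,e^{-m}N(h)\sqrt{k!}.
\end{equation}

\smallskip
{\em Step 3: the differential equation.} On the finite-dimensional space of mean-zero vector polynomials of degree at most $m$, solve
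$$
\frac{d\Psi}{ds}=v\coloneqq\sum_{k=2}^m\mathcal D^{k-1}\chi_k,\qquad\Psi(0)=0 .
$$
The right side is a rational function of $\Psi$ that does not involve $\rho$. While $N(M)\le1/2$, iterating \eqref{eq:D} gives
$$
N'(v)\le(1+2N'(M))\sum_k(k-1)(2\rho)^{k-1}\norm{\chi_k}\le(1+2N'(M))\frac m{2\rho},
$$
because $4\rho\le R$. Since $\omega_{k-1}\le e^2\omega_k/\rho$, it follows that $N(\nabla v)\le e^{-6}(1+N'(M))$.

Now let the radius vary as $\rho=e^{5-s}\sqrt m$. Then $\frac d{ds}\omega_k=-k\omega_k$, so almost everywhere
$$
\frac d{ds}N(M)\le N(\nabla v)-N'(M)\le e^{-6}.
$$
Thus $N(M)$ stays below $1/2$ and the solution exists on $[0,1]$. Define $\Psi_\chi=\Psi(1)$. As $v$ is linear in $\chi$, we have $\Psi(s)=\Psi_{s\chi}$. The same estimates hold for complex $\chi$, which gives the holomorphic extension. By \eqref{eq:L2}, $\E\abs{\Psi_\chi}^2\le\E\abs M^2\le n$.

Finally, $\frac d{ds}\int f\,dp_{s\chi}=\E\ip{\chi_1+v}{\nabla f(X)}$ with $X=\xi+\Psi_{s\chi}(\xi)+s\chi_1$. Apply \eqref{eq:ibp} $k-1$ times to each $\E\ip{\chi_k}{\nabla^kf(X)}$. The left side of \eqref{eq:ray} is then at most
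$$
2\sqrt n\,e^{-m}\sum_{k\ge2}k(2\rho)^k\norm{\chi_k}\le2m\sqrt n\,e^{-m}\le n^{-99}.\qedhere
$$
\end{proof}

Lemma~\ref{lem:flow} controls derivatives along rays. After some smoothing we can control them in every direction. Define
$$
q_\chi=p_\chi*\gamma^{*5}\ \text{ if }\norm\chi_R<m/2,\qquad q_\chi=N(\chi_1,6\Id)\ \text{ otherwise}.
$$
Then $q_0=\gamma^{*6}$, and adding $\ip bz$ to $\chi$ translates $q_\chi$ by $b$.

\begin{proposition}[Prescribed cumulants]\label{prop:realize}
Let $\norm\chi_R<m/2$, and let $\varphi$ be a bounded smooth function with bounded derivatives and with values in a Euclidean space. For every scalar series $\eta$ with no constant term and $\norm\eta_R<\infty$,
$$
\abs[\Big]{\frac d{dt}\Big|_{t=0}\int\varphi\,dq_{\chi+t\eta}-\int\eta(\partial)\varphi\,dq_\chi}\le n^{-40}\,\sup\abs\varphi\,\bigl(\abs{\eta_1}+\norm\eta_R\bigr).
$$
\end{proposition}

\begin{proof}
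By duality and homogeneity, assume that $\varphi$ is scalar, $\abs\varphi\le1$, and $\abs{\eta_1}+\norm\eta_R\le1$.

Suppose that the series $a,b,a+b$ have norms at most $m$. Differentiate $p_{sa}*p_{sb}*p_{-s(a+b)}$ against a test function, and apply \eqref{eq:ray} to each factor. The three main terms cancel, so
$$
\norm{p_a*p_b*p_{-a-b}*\gamma-\gamma^{*4}}_1\le3n^{-99}.
$$
Use this for the pairs $(a,b)$ and $(a+b,0)$ inside the convolution $p_a*p_b*p_{-a-b}*p_{a+b}*\gamma^{*2}$. We obtain
$$
\norm{p_{a+b}*\gamma^{*5}-p_a*p_b*\gamma^{*4}}_1\le6n^{-99}.
$$
Hence the functions
$$
\alpha(t)=\int\varphi\,d(p_{\chi+t\eta}*\gamma^{*5}),\qquad\beta(t)=\int\varphi\,d(p_\chi*p_{t\eta}*\gamma^{*4})
$$
agree at $0$ and differ by at most $6n^{-99}$ on $[0,1]$.

By Cauchy's estimates, the first two $t$-derivatives of $\Psi_{\chi+t\eta}$ and $\Psi_{t\eta}$ on $[0,1]$ have $L^2(\gamma)$-norms at most $C\sqrt n$. Since $\varphi*\gamma$ is a test function, $\abs{\alpha''}+\abs{\beta''}\le Cn$. Taylor's formula at $t=n^{-50}$ gives $\abs{\alpha'(0)-\beta'(0)}\le Cn^{-49}$. By \eqref{eq:ray} at $s=0$, the number $\beta'(0)$ is within $n^{-99}$ of $\int\eta(\partial)\varphi\,dq_\chi$.
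\end{proof}

\section{When is a fake undetectable?}\label{s:proof}

\subsection{Averaging over a stable step}
We need two known results. The first is van Handel's form of Talagrand's comparison theorem \cite[Corollary~1.2]{vH}. There is $C_0\ge1$ such that for every $1$-subgaussian $Y$ and every convex function $\Phi$,
\begin{equation}\label{eq:cx}
\E\Phi(Y/C_0)\le\E\Phi(G),
\end{equation}
where $G$ is standard normal. The second follows from \cite[Corollary~3.3 and Lemma~4.3]{Tropp} and the Golden--Thompson inequality. For symmetric matrices $M,B_1,\ldots,B_n$,
\begin{equation}\label{eq:tropp}
\E\tr e^{M+\sum_iG_iB_i}\le\tr\bigl(e^Me^{\sum_iB_i^2/2}\bigr).
\end{equation}

Put $\delta=1/(100C_0)$. Call a vector series $U$ {\em small} if $U(0)=0$ and $\norm{U_k}\le\delta(2R)^{-k}$ for all $k\ge1$.

\begin{lemma}[Size of the random cumulants]\label{lem:tail}
Let $Y_1,\ldots,Y_L$ be adapted and conditionally $1$-subgaussian, where $L\le10\log n$. Let $U^1,\ldots,U^L$ be predictable small series. Then
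$$
\mathbb P\Bigl\{\norm[\Big]{\sum_l\ip{Y_l}{U^l}}_R>\frac m{32}\Bigr\}\le e^{-2m}.
$$
\end{lemma}

\begin{proof}
Let $\chi=\sum_l\ip{Y_l}{U^l}$, and fix $1\le a<k$. Flatten $\chi_k$ with $a$ row indices and divide by $C_0\delta(2R)^{-k}$. Pass from the resulting matrix $B$ to $\left(\begin{smallmatrix}0&B\\B^{\mathsf T}&0\end{smallmatrix}\right)$, and call this $M^{k,a}$. It is a sum of $L$ increments of the form $C_0^{-1}\sum_i(Y_l)_iB_i$ with predictable symmetric $B_i$. Let $Q=\sum_iB_i^2$. The two diagonal blocks of $Q$ are Gram matrices of normalized flattenings of $U^l_k$. Thus $\norm Q\le1$ and $\tr Q\le2n$.

The function $\Phi(M)=\tr(\cosh M-\Id)$ is convex. By \eqref{eq:cx} and \eqref{eq:tropp}, its conditional mean after one increment is added to $M$ is at most
$$
\tr\bigl((\cosh M-\Id)e^{Q/2}\bigr)+\tr(e^{Q/2}-\Id)\le2\Phi(M)+2n .
$$
Therefore $\E\exp\norm{M^{k,a}}\le6n2^L\le e^m$. Since $\chi_k$ is symmetric,
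$$
\frac{\norm\chi_R}{C_0\delta}\le\sum_{k\ge2}\sum_{a=1}^{k-1}2^{-k}\norm{M^{k,a}},
$$
and the weights sum to $1$. Jensen's inequality gives $\E\exp(100\norm\chi_R)\le e^m$. Apply Markov's inequality.
\end{proof}

The next lemma justifies the averaging in Section~\ref{s:plan}. Its proof is a cumulant expansion of the kind used by Barbour \cite{Barbour}. The remainder is handled by iterating the Poincar\'e inequality, an idea used for Gaussian approximation by Fathi \cite{Fathi}.

\begin{lemma}[Averaging]\label{lem:average}
Let $\Delta$ and $\Lambda$ be as in Lemma~\ref{lem:stable}, let $U$ be small, and let $\norm\chi_R\le m/16$. Then
$$
\norm[\big]{\E q_{\chi+\ip\Delta U-\Lambda(U)}*\gamma-q_\chi*\gamma}_1\le n^{-30}.
$$
\end{lemma}

\begin{proof}
Let $Y$ be either $\Delta+G/2$ or $G/2$, with logarithmic Laplace transform $\Lambda_Y$. We will show that
\begin{equation}\label{eq:avY}
\norm[\big]{\E q_{\chi+\ip YU-\Lambda_Y(U)}*\gamma-q_\chi*\gamma}_1\le n^{-35}\quad\text{whenever }\norm\chi_R\le m/4 .
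\end{equation}
By Lemma~\ref{lem:stable}, $Y$ is $1$-subgaussian and satisfies the Poincar\'e inequality with constant $1$. Also, all coefficients of $\Lambda$ and $\Lambda_Y$ have norm at most $1$. So Lemma~\ref{lem:contract} gives, for $s\in[0,1]$,
\begin{equation}\label{eq:LU}
\norm{\Lambda(U)}_R\le2\delta^2,\qquad\norm{\Lambda_Y(sU)}_R\le2\delta^2,\qquad\norm{\partial_s\Lambda_Y(sU)}_R\le1 .
\end{equation}

To deduce the lemma, apply \eqref{eq:avY} first with $Y=\Delta+G/2$. Then apply it conditionally on $\Delta$, with $Y=G/2$ and with $\chi+\ip\Delta U-\Lambda(U)$ in place of $\chi$. By Lemma~\ref{lem:tail}, this series has norm at most $m/4$ except with probability $e^{-2m}$. Both applications involve the same mixture over $(\Delta,G)$, so the triangle inequality gives the claim.

We turn to \eqref{eq:avY}. Fix a test function $f$. Choose a $1$-Lipschitz cutoff $\zeta:\R^n\to[0,1]$ that equals $1$ when $\norm{\ip yU}_R\le m/32$ and vanishes when $\norm{\ip yU}_R\ge m/16$. By Lemma~\ref{lem:tail}, $\zeta(Y)=1$ except with probability $e^{-2m}$. Write
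$$
q^{s,y}=q_{\chi+s\ip yU-\Lambda_Y(sU)},\qquad I(s)=\E\,\zeta(Y)\int f\,dq^{s,Y}.
$$
It suffices to show that $\abs{I'(s)}\le n^{-36}$ on $[0,1]$. Proposition~\ref{prop:realize} applies on the support of $\zeta$. Up to an error of $n^{-39}$, it gives
\begin{equation}\label{eq:Iprime}
I'(s)\approx\E\,\zeta(Y)\int\ip{Y-\nabla\Lambda_Y(sU)}{U}(\partial)f\,dq^{s,Y}.
\end{equation}

For $0\le j\le m$, define symmetric tensors of order $j+1$ by
$$
f_j=s^j\,U^{\otimes(j+1)}(\partial)f,\qquad g_j(y)=\zeta(y)\int f_j\,dq^{s,y}.
$$
The truncation gives $f_m=0$. View the coefficient of degree $k$ of $U^{\otimes(j+1)}$ as an operator on $(\R^n)^{\otimes k}$. Its norms, weighted by $R^k$, sum to at most $\delta^{j+1}$, since operator norms multiply under tensor products. Also $\abs{\nabla^kf}\le(R/e)^k$ for $k\le2m$. Hence $\abs{f_j}\le1$. Moreover, $sU(\partial)f_j$ differs from $f_{j+1}$ only by terms of degrees between $m+1$ and $2m$, whose sum has norm at most $e^{-m}$. Applying Proposition~\ref{prop:realize} in each coordinate of $y$, we obtain
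\begin{equation}\label{eq:grad}
\bigl(\E\abs{\nabla g_j(Y)-g_{j+1}(Y)}^2\bigr)^{1/2}\le\sqrt n\,n^{-40}+2e^{-m}\le n^{-39}.
\end{equation}

Let $\Ap_k$ be the Appell polynomials of $Y$. Put $B_j=\E g_j(Y)$ and $h_i=g_i-\sum_{j=i}^mB_j\Ap_{j-i}$. Then
$$
\E h_i(Y)=0,\qquad h_m=0,\qquad\nabla h_i=h_{i+1}+(\nabla g_i-g_{i+1}).
$$
Using the Poincar\'e inequality $m$ times together with \eqref{eq:grad}, we get $(\E\abs{h_0(Y)}^2)^{1/2}\le mn^{-39}$. Therefore
$$
\abs[\Big]{\E\ip Y{g_0(Y)}-\sum_j\ip{B_j}{\E Y\otimes\Ap_j(Y)}}\le\sqrt n\,mn^{-39}.
$$
The tensors $\E Y\otimes\Ap_j(Y)$ are the Taylor coefficients of $\nabla\Lambda_Y$. So the expression inside the absolute value is exactly the right side of \eqref{eq:Iprime}. This gives $\abs{I'(s)}\le n^{-36}$.
\end{proof}

\subsection{The coupling}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
We can pad $Z$ with zero coordinates and project back at the end, and we can shrink $Z$. So it suffices to treat large $n$, $\eps=1/n$, and one value $r\ge c/\log n$ that depends only on $n$.

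Write $\tau Z=\sum_{l\le L}\Delta_l+Z'$ as in Lemma~\ref{lem:decomp}. Let $\Lambda^{(l)}$ be the conditional logarithmic Laplace transform of $\Delta_l$, and let $u^l$ be the series from Proposition~\ref{prop:morse}. If $\kappa=c/\sqrt m$ with $c$ small enough, the predictable series
$$
U^l(z)=u^l(\kappa z)\quad\text{and}\quad\widehat U^l(z)=u^l(\kappa z)+\kappa z
$$
are small. Define
$$
\chi=\sum_{l\le L}\bigl[\ip{\Delta_l}{U^l}-\Lambda^{(l)}(U^l)\bigr],\qquad
\widehat\chi=\sum_{l\le L}\bigl[\ip{\Delta_l}{\widehat U^l}-\Lambda^{(l)}(\widehat U^l)\bigr].
$$
By Lemma~\ref{lem:tail} and \eqref{eq:LU}, each partial sum of either series has norm at most $m/16$, except with probability $e^{-2m}$. Remove the terms one at a time, starting from the last, by applying Lemma~\ref{lem:average} conditionally on the past. This shows that $\E q_\chi*\gamma$ and $\E q_{\widehat\chi}*\gamma$ are both within $n^{-29}$ of $\gamma^{*7}$.

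By Proposition~\ref{prop:morse}, $\Lambda^{(l)}(\widehat U^l)=\Lambda^{(l)}(U^l)$. Hence
$$
\widehat\chi(z)=\chi(z)+\ip[\Big]{\kappa\sum_l\Delta_l}{z}.
$$
Given all the variables above, draw $X_0$ from $q_\chi*\gamma$. Then $X_0+\kappa\sum_l\Delta_l$ has conditional law $q_{\widehat\chi}*\gamma$. Because of the Gaussian factor, a further shift by $\kappa Z'$ changes the law by at most $\kappa\E\abs{Z'}\le n^{-2}$ in total variation.

Set $X_1=X_0/\sqrt7$ and $r=\kappa\tau/\sqrt7\ge c/\log n$. The laws of $X_1$ and $X_1+rZ$ are both within $2n^{-2}$ of $\gamma$. Finally, choose a standard normal $X$ that equals $X_1$ except with probability $2n^{-2}$.
\end{proof}

\subsection{From the focused width to a random trick}
The following lemma is a version of a result of Dadush, Garg, Lovett and Nikolov \cite{DGLN}, and we follow their minimax argument.

\begin{lemma}[A subgaussian trick]\label{lem:prior}
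Let $T=-T$ and $0<\lambda<\fw(T)$. There is a random vector $t$ with finitely many values in $T$ such that $c\lambda t$ is $1$-subgaussian.
\end{lemma}

\begin{proof}
By scaling, assume that $\lambda=C_1$, the constant in \eqref{eq:gauge}. The symmetric compact convex sets $S$ with $\E\sup_{s\in S}\ip Xs\le C_1$ form a compact family in the Hausdorff metric. For each $t$, the condition $\max_{s\in S}\ip ts\ge1$ is closed. No member of the family is admissible for $T$, so there is a finite $T_0\subset T$ for which none is admissible.

Let $f_\theta(x)=e^{-\abs\theta^2/2}\cosh\ip\theta x$. We claim that some law on $T_0$ satisfies $\E f_\theta(t)\le2$ for all $\theta$. Otherwise, by compactness and the minimax theorem, a finite convex combination $F$ of the functions $f_\theta$ exceeds $2$ on $T_0$. Since $\E F(X)=1$, the closed symmetric convex set $K=\{F\le2\}$ has measure at least $1/2$. It misses $T_0$, so $K^\circ$ is admissible for $T_0$. In view of \eqref{eq:gauge}, this is a contradiction.

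Multiply $t$ by an independent random sign. Then $t$ is symmetric and $\E e^{\ip\theta t}\le2e^{\abs\theta^2/2}$ for all $\theta$, so it is $C$-subgaussian.
\end{proof}

\begin{theorem}[Where the fake is undetectable]\label{thm:lower}
Let $T\subset\R^n$ be origin-symmetric, let $0<\eps\le1/2$, and let $0<r<c\,\fw(T)/\log(n/\eps)$. There is a finite set $T_0\subset T$ such that every Borel set $A$ satisfies
$$
\gamma(A-rT_0)\ge\gamma(A)-\eps .
$$
\end{theorem}

\begin{proof}
Lemma~\ref{lem:prior} and Theorem~\ref{thm:coupling} couple $X$ with a trick $t$ from a finite set $T_0\subset T$ so that $X+rt$ is within $\eps$ of $\gamma$. Then $\gamma(A)-\eps\le\mathbb P\{X+rt\in A\}\le\gamma(A-rT_0)$.
\end{proof}

The proof also gives one strategy that works against all tests: upon seeing $X$, the adversary draws $t$ from its conditional law given $X$.

\begin{proof}[Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:convex}]
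Both sharpness claims were proved in Section~\ref{s:example}. Since admissible sets are symmetric, $\fw(T)=\fw(T\cup-T)$. So the upper bound on $r(T)$ is \cite[Theorem~5.3]{MPV} applied to $T\cup-T$.

Suppose that $\gamma(B)\ge2/3$ and $B-B$ misses $rT$. Then $B-r(T\cup-T)$ is disjoint from $B$, and Theorem~\ref{thm:lower} with $\eps=1/4$ forces
\begin{equation}\label{eq:final}
\fw(T)\le Cr\log n .
\end{equation}
If $A$ satisfies \eqref{eq:test}, we can take $B=A\setminus(A-rT)$. So no test succeeds at any radius below $c\,\fw(T)/\log n$. This proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:convex}, apply \eqref{eq:final} with $B=A$, $r=1$ and $T=\R^n\setminus(A-A)$. We get an admissible $S$ with $\E\sup_{s\in S}\ip Xs\le C\log n$. The symmetric convex set $K=\{x:\sup_{s\in S}\ip xs<1\}$ lies in $A-A$. By Markov's inequality, $2C\log n\cdot K$ has measure at least $1/2$.
\end{proof}

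\end{document}
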